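\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\co}{{\mathcal O}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\sz}{{\mathsf z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\title[Effective geometric reductivity]{Effective geometric reductivity\\ -- The optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{{\bf Introduction}}

Let $G\neq 1$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $V$ be a finite dimensional rational $G$-module. A vector $v\in V$ is {\em semi-stable} if $0\notin\overline{Gv}$. The quotients of Geometric Invariant Theory \cite{M} exist over $k$ because every semi-stable vector is detected by a homogeneous invariant of positive degree. This is one form of the {\em geometric reductivity} of $G$, conjectured by Mumford and proved by Haboush \cite{H}. It is also the main theorem of Sastry and Seshadri \cite[\S2.3]{SS}, who deduce it from Keel's criterion for semi-ampleness. In their language, $L=\co(1)$ is {\em $G$-semi-ample}: at each semi-stable point, some power $L^m$ has an invariant section which does not vanish. Their argument gives no bound on $m$.

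In this paper we find how large $m$ has to be. Write $\epsilon(v)$ for the least positive degree of a homogeneous invariant which does not vanish at $v$. Let $\sigma_G(d)$ be the supremum of $\epsilon(v)$ over all semi-stable vectors in all $G$-modules whose weights have length at most $d$. We prove the following (Theorems \ref{thm:main} and \ref{thm:lower}).

\medskip
{\em Let $B$ be a Borel subgroup of $G$. There are constants $c,C>0$, independent of $p$, such that
\[
c\,p^{-\dim G/B}\,d^{\dim B}\ \le\ \sigma_G(d)\ \le\ d^{\dim B}\exp\big(C\sqrt{\log d\,\log\log d}\big).
\]
The upper bound holds for $d\ge3$ and the lower bound for $d\ge Cp$. In particular, for every $G$ and every $p$,
\[
\lim_{d\to\infty}\frac{\log\sigma_G(d)}{\log d}=\dim B.
\]}

The upper bound does not involve $\dim V$. It remains true over an arbitrary base ring (Theorem \ref{thm:base}), and so makes Seshadri's theorem \cite{S} effective as well, for split groups and at points of positive characteristic.

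The question goes back to Hilbert. In characteristic zero the first general bound is due to Popov \cite{P}, and Derksen \cite{D} lowered it to $O(d^{\dim G})$. Derksen finds a polynomial which separates $0$ from the orbit and applies the Reynolds operator. In characteristic $p$ one can apply Haboush's construction to this polynomial instead, but the exponent then rises to $\dim G+(\dim G+1)\dim G/B$. Elmer and Kohls \cite{EK1,EK2} studied these degrees in positive characteristic, and showed that they are unbounded for every infinite group. Derksen and Makam \cite{DM2,DM3} gave lower bounds for certain groups of growing rank.

The proof maps $V$ to tuples of matrices. Haboush obtains his invariant as a determinant on a Steinberg module $Y$, whose dimension is about $d^{\dim G/B}$. We shall see that any supply of covariants $V\to\End(Y)$ which detects $v$, and whose {\em average} degree is $\theta$, yields an invariant of degree about $\theta\dim Y$. So we need $\theta$ to be about $d^r$, where $r$ is the rank. Now $Y$ accounts for a fraction $d^{-r}$ of $\co\otimes Y$, where $\co$ is a suitable finite dimensional piece of $k[G]$. If $v$ acted on $\co\otimes Y$ by an invertible operator of small degree, the first returns to $Y$ would have the right average, as in Kac's recurrence lemma \cite{K}. The obstacle is that multiplication by a non-constant function preserves no non-zero finite dimensional subspace of $k[G]$. The main work is to build a {\em matrix} of functions of small degree which has finite order, and all of whose powers stay inside a small piece of $k[G]$. This uses the Frobenius morphism twice, together with a theorem of Eakin and Sathaye \cite{ES}.

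We use the geometric reductivity of general linear groups at one point (Proposition \ref{prop:mean}), so this is not another proof of Mumford's conjecture. We do not know whether the sub-polynomial factor in the upper bound can be replaced by a constant.

\subsection{Conventions, Notations and Definitions}\label{ss:conv}

1) We fix a Borel subgroup $B=TU$, and take the roots of $U$ to be positive. We set $r=\dim T$, $N=\dim U$ and $n=\dim G=2N+r$. Thus $\dim B=N+r$. As usual $\rho$ is half the sum of the positive roots, and $L(\lambda)\subset\nabla(\lambda)$ are the simple and the induced module of highest weight $\lambda$.

2) Weights are measured by a Euclidean norm $|\cdot|$ invariant under the Weyl group, scaled so that $|\mu|\ge1$ for every non-zero character $\mu$ of $T$. The {\em radius} $\|E\|$ of a finite dimensional $G$-module $E$ is the largest norm of a weight of $E$. The radius of a vector is that of the submodule it generates.

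3) The letters $c,C,C_1,\dots$ denote positive constants which depend only on the root datum and the norm. The values of $c$ and $C$ may change from line to line.

4) A {\em covariant} is a $G$-equivariant polynomial map between $G$-modules. For subspaces $A,A'$ of an algebra, $AA'$ and $A^j$ denote spans of products.

5) Except in \S\ref{ss:lower}, we assume that $G$ is the product of a torus and a simply connected semi-simple group, so that $\rho$ is a character. Passing to such a central cover does not change the invariants, and changes $d$ by a bounded factor.

6) In Sections \ref{s:main}--\ref{s:confined} we fix $d\ge3$, a $G$-module $V$ with $\|V\|\le d$, and a semi-stable vector $v\in V$.

\section{{\bf The main strategy}}\label{s:main}

In this section we list the properties required of a certain matrix over $k[G]$, and deduce the upper bound from its existence. The matrix is constructed in Sections \ref{s:linear} and \ref{s:confined}. The deduction also uses Sections \ref{s:steinberg} and \ref{s:matrices}.

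\subsection{Preliminaries}
A function $f\in k[G]$ is a matrix coefficient of the module spanned by its right translates, and of the dual of the module spanned by its left translates. Its radius is therefore the same for the two actions. For $R\ge1$ put
\[
\co_R=\{f\in k[G] : \|f\|\le R\}.
\]
This is a $G\times G$-submodule, and $\co_R\co_{R'}\subset\co_{R+R'}$. By a theorem of Donkin and Koppinen \cite[II.4.20, II.A.15]{J}, it has a filtration with one factor $\nabla(\lambda)\otimes\nabla(-w_0\lambda)$ for each dominant $\lambda$ with $|\lambda|\le R$. So its character is the same as in characteristic zero, and
\begin{equation}\label{eq:dim}
\dim\co_R\le CR^{2N+r},\qquad \dim\co_R^{\,T}\ge cR^{2N},
\end{equation}
where $T$ acts by right translation. The first estimate is Weyl's dimension formula. For the second, work in characteristic zero and count the monomials in $2N$ algebraically independent functions on the affine variety $G/T$.

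For a real number $a$, let $\cf(a,R)\subset k[G]$ be the space of functions $g\mapsto P(gv)$, where
\[
P\in k[V],\qquad P(0)=0,\qquad \deg P\le a,\qquad \|P\|\le R.
\]
It is zero if $a<1$. We have $\cf(a,R)\subset\co_R$ and $\cf(a,R)\cf(a',R')\subset\cf(a+a',R+R')$.

\begin{defi}\label{def:adapted}
A simple $G$-module $Y$ is {\em $R$-adapted} if, for every finite dimensional $G$-module $E$ with $\|E\|\le R$, the component of $E\otimes Y$ in the block of $Y$ is a direct sum of $\dim E^T$ copies of $Y$.
\end{defi}

In Section \ref{s:steinberg} we find such a $Y$ with $\dim Y\le CR^N$. We also show that short exact sequences of modules of radius at most $R/2$ split after tensoring with $Y$.

\subsection{Confined matrices}

\begin{defi}\label{def:confined}
Let $\tau,R\ge1$, and let $\Xi$ be a non-empty finite set. A matrix $\Psi=(\Psi_{\eta\xi})_{\eta,\xi\in\Xi}$ over $k[G]$ is {\em $(\tau,R)$-confined} if:
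\begin{enumerate}
\item some positive power of $\Psi$ is the identity;
\item the entries of all powers of $\Psi$ lie in $\co_R$;
\item there are real numbers $a_\xi$ such that $\Psi_{\eta\xi}\in\cf(\tau+a_\xi-a_\eta,R)$ for all $\eta,\xi$.
\end{enumerate}
\end{defi}

No bound is placed on the size of $\Xi$. We will show in Proposition \ref{prop:confined} that for every integer $h\ge1$ there is a $(\tau,R)$-confined matrix with
\begin{equation}\label{eq:param}
\tau\le(Ch)^{h+3},\qquad R\le Ch^8d^{\,1+8n/h}.
\end{equation}

\subsection{Effective geometric reductivity}

\begin{prop}\label{prop:kac}
If there is a $(\tau,R)$-confined matrix, then
\[
\epsilon(v)\le C\tau R^{N+r}\log(2R).
\]
\end{prop}

\begin{proof}
In this proof $G$ acts on $k[G]$ by right translation. Choose polynomials $P_{\eta\xi}\in k[V]$ which represent the entries of $\Psi$ as in (3). For $u\in V$ let $\Psi_u$ be the matrix of functions $g\mapsto P_{\eta\xi}(gu)$. Its entries lie in $\co_R$, and $\Psi_v=\Psi$. Since $\Psi_u(gg')=\Psi_{g'u}(g)$, multiplication by $\Psi_u$ is a linear map $\co_{2R}^{\Xi}\to\co_{3R}^{\Xi}$ which depends equivariantly on $u$.

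Let $Y$ be a $6R$-adapted module as in Proposition \ref{prop:adapted}. By Corollary \ref{cor:split} there is a $G$-linear retraction $\Pi\colon\co_{3R}\otimes Y\to\co_{2R}\otimes Y$. Applying it in each coordinate, we get a covariant
\[
\Theta\colon V\to\End\big((\co_{2R}\otimes Y)^{\Xi}\big),\qquad \Theta(u)=\Pi\circ(\Psi_u\otimes1).
\]
By (1) and (2), the subspace
\[
Z=\Big(\sum_{j\ge0}\Psi^j\,\co_R^{\Xi}\Big)\otimes Y
\]
is contained in $(\co_{2R}\otimes Y)^\Xi$, and $\Theta(v)$ acts on it as the automorphism $\Psi\otimes1$. The subspace $Z$ need not be $G$-stable.

Let $S_0$ be the component of $\co_R\otimes Y$ in the block of $Y$. It is a direct summand of $\co_{2R}\otimes Y$, again by Corollary \ref{cor:split}. Put $S=S_0^\Xi$, and let $\pi$ be a $G$-linear projection onto $S$ which acts coordinate by coordinate. Then $S\subset Z$, and by \eqref{eq:dim}
\begin{equation}\label{eq:ratio}
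\frac{\dim Z}{\dim S}\le\frac{\dim\co_{2R}}{\dim\co_R^{\,T}}\le CR^r.
\end{equation}
The {\em first return} covariants $A_j\colon V\to\End(S)$ are
\[
A_j(u)=\pi\,\Theta(u)\big((1-\pi)\Theta(u)\big)^{j-1}\big|_S\qquad(j\ge1).
\]
We have $Z=S\oplus(Z\cap\ker\pi)$. If $\Theta_{11},\dots,\Theta_{22}$ are the blocks of $\Theta(v)|_Z$ for this decomposition, then $A_1(v)=\Theta_{11}$, and $A_j(v)=\Theta_{12}\Theta_{22}^{j-2}\Theta_{21}$ for $j\ge2$. Taking a Schur complement gives, in $k[[t]]$,
\[
\det\begin{pmatrix}t\Theta_{11}&t\Theta_{12}\\ t\Theta_{21}&t\Theta_{22}-1\end{pmatrix}
=\det(t\Theta_{22}-1)\cdot\det\Big(\sum_{j\ge1}t^jA_j(v)\Big).
\]
The left side is a polynomial of degree exactly $\dim Z$, because $\Theta(v)|_Z$ is invertible. Hence for some $J\le\dim Z$ the coefficient of $t^J$ in $\det(\sum t^jA_j(v))$ is not zero.

Write $S_0$ as a direct sum of copies of $Y$. This cuts each $A_j$ into blocks, which are covariants $V\to\End(Y)$ vanishing at $0$. By (3), a block going from the coordinate $\xi$ to the coordinate $\eta$ has degree at most $j\tau+a_\xi-a_\eta$. Let $F_1,\dots,F_s$ be the homogeneous components of all the blocks of $A_1,\dots,A_J$, and let $d_i\ge1$ be the degree of $F_i$.

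The coefficient of $t^J$ has the form $I(F_1(v),\dots,F_s(v))$, where $I$ is a polynomial on $\End(Y)^s$ invariant under simultaneous conjugation. A term of the determinant takes one entry from each row and each column, so the shifts $a_\xi-a_\eta$ cancel in it. Every multidegree $(m_1,\dots,m_s)$ which occurs in $I$ therefore satisfies
\[
\sum m_i=\dim S,\qquad \sum m_id_i\le J\tau\le\tau\dim Z.
\]
Some multihomogeneous component of $I$ does not vanish at $(F_i(v))$. Apply Proposition \ref{prop:mean} to it, with $\theta=\tau\dim Z/\dim S$. The result follows from \eqref{eq:ratio} and $\dim Y\le CR^N$.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\ge3$, let $V$ be a $G$-module with $\|V\|\le d$, and let $v\in V$ be semi-stable. Then there is a homogeneous $f\in k[V]^G$ with $f(v)\ne0$ and
\begin{equation}\label{eq:main}
1\le\deg f\le d^{\dim B}\exp\big(C\sqrt{\log d\,\log\log d}\big).
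\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:kac} and \eqref{eq:param}, for every $h\ge1$ we have
\[
\log\epsilon(v)\le(N+r)\log d+C\Big(h\log(2h)+\frac{\log d}{h}+\log\log d\Big).
\]
Take $h=\lceil(\log d/\log\log d)^{1/2}\rceil$.
\end{proof}

\begin{cor}
Let $X$ be a closed $G$-stable subscheme of the projective space of lines in $V$, and let $L=\co_X(1)$. For every $x\in X^{ss}$ there are an integer $m$ in the range \eqref{eq:main} and a section $s\in\Gamma(X,L^m)^G$ with $s(x)\ne0$.\qed
\end{cor}

\section{{\bf Basic properties of Steinberg modules}}\label{s:steinberg}

For $q=p^s$, let $St_q=L((q-1)\rho)$ be the Steinberg module, and let $E^{(q)}$ be the twist of a module $E$ by the $q$-th power Frobenius. If $q$ is large then $St_q$ is $R$-adapted. This is the phenomenon behind Haboush's proof. We use a slightly larger family of modules in order to keep the constants independent of $p$.

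\subsection{Existence of adapted modules}

\begin{prop}\label{prop:adapted}
For every $R\ge1$ there is an integer $1\le m\le CR$ such that $Y=\nabla((m-1)\rho)$ is simple and $R$-adapted. In particular $\|Y\|\le CR$ and $\dim Y=m^N\le CR^N$.
\end{prop}

\begin{proof}
For a torus take $Y=k$. Otherwise, consider the integers $aq$, where $q\ge1$ is a power of $p$ and
\[
a=1\qquad\text{or}\qquad 1<a\le p/(4|\rho|).
\]
The ratio of two consecutive such integers is at most $8|\rho|$. Let $m=aq$ be the least of them with $m\ge3R$.

If $a>1$, then $\nabla((a-1)\rho)$ is simple. Indeed, by the linkage principle \cite[II.6.17]{J}, a composition factor $L(\nu)$ has $\nu+\rho=w(a\rho)+p\gamma$, with $w$ in the Weyl group and $\gamma$ in the root lattice. From $|\nu+\rho|\le a|\rho|\le p/4$ we get $\gamma=0$, and then $w=1$. It follows in both cases that
\[
Y=\nabla((m-1)\rho)\cong St_q\otimes\nabla((a-1)\rho)^{(q)}
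\]
is simple \cite[II.3.17, II.3.19]{J}.

Let $\|E\|\le R$. For every weight $\mu$ of $E$ the weight $(m-1)\rho+\mu$ is dominant, and by \cite[II.5.8]{J}
\begin{equation}\label{eq:char}
\ch(E\otimes Y)=\sum_\mu\dim E_\mu\cdot\ch\nabla((m-1)\rho+\mu).
\end{equation}
Each $\nabla$ on the right lies in a single block. Suppose that this is the block of $Y$. The functor $St_q\otimes(-)^{(q)}$ is an equivalence onto a union of blocks \cite[II.10.5]{J}, so the linkage principle gives
\[
m\rho+\mu=w(m\rho)+pq\gamma.
\]
If $a=1$, then $\mu$ is divisible by $q$ and $|\mu|<q$, so $\mu=0$. If $a>1$, then $pq|\gamma|\le2m|\rho|+R<pq$, so $\gamma=0$, $w=1$ and again $\mu=0$.

By \eqref{eq:char}, the component of $E\otimes Y$ in the block of $Y$ has character $\dim E^T\cdot\ch Y$. It is a direct sum of copies of $Y$, because $\Ext^1_G(Y,Y)=0$ \cite[II.2.12]{J}.
\end{proof}

\begin{cor}\label{cor:split}
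If $Y$ is $R$-adapted and $\|E_1\|+\|E_2\|\le R$, then
\[
\Ext^1_G(E_1\otimes Y,E_2\otimes Y)=0.
\]
In particular, a short exact sequence of modules of radius at most $R/2$ splits after tensoring with $Y$.
\end{cor}

\begin{proof}
The group equals $\Ext^1_G(Y,E_1^*\otimes E_2\otimes Y)$, which is a direct sum of copies of $\Ext^1_G(Y,Y)=0$.
\end{proof}

\section{{\bf Invariants of matrices}}\label{s:matrices}

In this section $Y$ is a vector space of dimension $y\ge1$, and $\Sigma=2y\log_2y+4y$. Let $\ci$ be the ring of polynomials on $\End(Y)^s$ which are invariant under simultaneous conjugation. It is graded by multidegree.

\subsection{The null cone}
We use the following theorem of Shitov \cite[Theorem 3]{Sh}: {\em over any field, the unital algebra generated by a set of $y\times y$ matrices is spanned by the words of length at most $2y\log_2y+4y-4$ in these matrices.} It was applied to matrix invariants by Derksen and Makam \cite{DM1}.

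\begin{lem}\label{lem:null}
Let $X\in\End(Y)^s$ be semi-stable for $GL(Y)$. Then some multihomogeneous element of $\ci$, of total degree between $1$ and $\Sigma$, does not vanish at $X$. It can be taken to be a coefficient of the characteristic polynomial of a word.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the span of the non-empty words in $X$. It acts non-trivially on some composition factor of $Y$, for otherwise $X$ would be strictly triangular, hence unstable. Let $Y_1,\dots,Y_j$ be the distinct composition factors with non-zero action. Write their multiplicities as $p^am_i$, with some $m_i$ prime to $p$. Put $Y'=\bigoplus Y_i^{\oplus m_i}$, so that $p^a\dim Y'\le y$.

By the density theorem $\mathcal A$ maps onto $\prod\End(Y_i)$. So the trace on $Y'$ is a non-zero linear form on $\mathcal A$. By Shitov's theorem for $Y'$, it is non-zero on a non-empty word $w$ of length at most $\Sigma/p^a$. Now
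\[
\det(1+tw\mid Y)=\det(1+tw\mid Y')^{p^a}.
\]
The coefficient of $t^{p^a}$ on the left is therefore not zero, and it is an invariant of degree at most $\Sigma$.
\end{proof}

\subsection{Average degrees}

\begin{prop}\label{prop:mean}
Let $Y$ be a $G$-module, and let $F_1,\dots,F_s\colon V\to\End(Y)$ be homogeneous covariants of degrees $d_i\ge1$. Suppose that $I\in\ci$ has multidegree $(m_i)\ne0$ and does not vanish at $(F_i(v))$. If $\sum m_id_i\le\theta\sum m_i$, then $\epsilon(v)\le\theta\,\Sigma$.
\end{prop}

\begin{proof}
Let $\ci_0\subset\ci$ be the subalgebra generated by the coefficients of characteristic polynomials of words which have total degree between $1$ and $\Sigma$. As $GL(Y)$ is geometrically reductive, $\ci$ is finitely generated and $\End(Y)^s\to\operatorname{Spec}\ci$ is surjective \cite[Appendix 1C]{M}. By Lemma \ref{lem:null}, the generators of $\ci_0$ vanish together only at the vertex of $\operatorname{Spec}\ci$. Hence $\ci$ is finite over $\ci_0$.

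So $I$ satisfies an equation $I^b=\sum_{j=1}^bc_jI^{b-j}$, where we may take $c_j\in\ci_0$ of multidegree $(jm_i)$. Some $c_j$ is non-zero at $(F_i(v))$. Therefore some product of generators of $\ci_0$, of multidegree $(jm_i)$, is non-zero there. At least one factor $I'$ of this product has a multidegree $(m_i')$ with $\sum m_i'd_i\le\theta\sum m_i'$. Then $I'(F_1,\dots,F_s)$ is a homogeneous $G$-invariant which does not vanish at $v$, and its degree is positive and at most $\theta\,\Sigma$.
\end{proof}

\section{{\bf A linear covariant which is not nilpotent}}\label{s:linear}

In this section $G$ acts on $k[G]$ by left translation. The map $V^*\to k[G]$ which sends $x$ to the function $g\mapsto x(gv)$ is $G$-linear. Let $M$ be its image.

\subsection{The Cartier operator}
For a torus, the next lemma expresses the fact that a walk with steps in a finite set whose convex hull contains $0$ can be kept in a bounded region. The proof adapts the usual proof of Skoda's theorem for test ideals (see \cite{BMS}).

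\begin{lem}\label{lem:skoda}
There is a non-zero $G$-submodule $F\subset\co_{C_1d}$ with $F\subset MF$.
\end{lem}

\begin{proof}
Some polynomial on $V$ vanishes on $Gv$ and not at $0$. So $1\in M+\dots+M^m$ for some $m$, and $E_0=k+M+\dots+M^{m-1}$ satisfies $E_0\subset ME_0$. The graded algebra $\bigoplus_jM^j$ has dimension at most $n+1$. By Noether normalization there is a subspace $M_0\subset M$, spanned by elements $x_0,\dots,x_n$, such that $M^{j+1}=M_0M^j$ for some $j$. The $G$-module $E=M^jE_0$ then satisfies
\[
1\in E\subset ME=M_0E.
\]
Its radius may be very large. We reduce it with the Cartier operator \cite[\S1.3]{BK}.

Let $Q$ be a power of $p$ with $Q\ge\|E\|$. Trivialize the canonical sheaf of $G$ by a left invariant form. The iterated Cartier operator becomes a surjective additive map $\kappa\colon k[G]\to k[G]$, which commutes with left translations and satisfies $\kappa(f^Qf')=f\kappa(f')$. It sends a vector of weight $\mu$ to zero or to a vector of weight $\mu/Q$. So it takes a $G$-submodule $E'$ to a $G$-submodule of radius at most $\|E'\|/Q$.

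Fix algebra generators of $k[G]$ coming from the split form over $\mathbb Z$. The monomials in them with all exponents less than $Q$ generate $k[G]$ over its subring of $Q$-th powers, and they lie in $\co_{CQ}$. Hence $\kappa(\co_{CQ})\ne0$. Put
\[
F=\kappa\big(\co_{CQ}\,M^{nQ}E\big).
\]
Then $F\ne0$, because $1\in M^{nQ}E$, and $\|F\|\le C+nd+1$. A monomial of degree $(n+1)Q$ in $x_0,\dots,x_n$ is divisible by some $x_i^Q$. Therefore
\[
M^{nQ}E\subset M^{(n+1)Q}E=M_0^{(n+1)Q}E\subset\sum_ix_i^Q\,M^{nQ}E,
\]
and so $F\subset\sum x_iF\subset MF$.
\end{proof}

\subsection{Lifting to $V$}

\begin{prop}\label{prop:phi}
There are a $G$-module $W$ with $\|W\|\le Cd$ and $\dim W\le Cd^{2n}$, and a $G$-linear map $\phi\colon V\to\End(W)$, such that $\phi(v)$ is not nilpotent.
\end{prop}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:skoda}, and let $Y_0$ be a $2(C_1+1)d$-adapted module as in Proposition \ref{prop:adapted}. The image of the multiplication map $\mu\colon V^*\otimes F\to k[G]$ contains $F$. By Corollary \ref{cor:split}, the surjection $\mu^{-1}(F)\to F$ splits after tensoring with $Y_0$. So there is a $G$-linear map
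\[
s\colon F\otimes Y_0\to V^*\otimes F\otimes Y_0\qquad\text{with}\qquad(\mu\otimes1)\circ s=\mathrm{id}.
\]
Let $\phi(u)\in\End(F\otimes Y_0)$ be $s$ followed by contraction with $u\in V$. The map $\phi$ is $G$-linear.

Let $\mathrm{ev}\colon F\otimes Y_0\to Y_0$ be evaluation at $1\in G$. It is not zero, since $F$ is non-zero and stable under translation. From $\mu(x\otimes f)(1)=x(v)f(1)$ we get
\[
\mathrm{ev}\circ\phi(v)=\mathrm{ev}\circ(\mu\otimes1)\circ s=\mathrm{ev}.
\]
So $1$ is an eigenvalue of $\phi(v)$. Finally, $F\otimes Y_0$ is a direct summand of $W=\co_{C_1d}\otimes Y_0$, and we extend $\phi$ by zero. (This last step serves only to make $W$ defined over $\mathbb Z$.)
\end{proof}

\section{{\bf Construction of confined matrices}}\label{s:confined}

Let $\phi$ and $W$ be as in Proposition \ref{prop:phi}, and put $\delta=1+2\|W\|\le Cd$. For every $j\ge1$ the map $u\mapsto\phi(u)^j$ is a covariant. Its entries are therefore polynomials of radius at most $\delta$, {\em however large $j$ is}. We use them to express the constant function $1$ through a small number of functions of small radius. We then take a Frobenius root of this expression.

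\subsection{A short expression for the constant function}
Fix an integer $h\ge1$ and put $e=2(h+n)$. Let $\ell$ be the least integer with $\ell\ge e^2$ and $\ell^h\ge C_2d^{2n}$, and put $K=(e+1)\ell$. By \eqref{eq:dim} we may choose the constant $C_2$ so that
\begin{equation}\label{eq:ell}
\dim W\le\ell^h,\qquad \dim\co_{\ell\delta}\le\ell^{h+n}.
\end{equation}
Note that $\ell\le Ch^2d^{2n/h}$.

Let $D_j\subset k[G]$ be the span of the entries of $g\mapsto\phi(gv)^j$. Then $D_j\ne0$, $D_j\subset\cf(j,\delta)$ and $D_{j+j'}\subset D_jD_{j'}$. Put
\[
A_i=D_{K^i}\quad(0\le i\le h),\qquad D=\sum_{1\le j\le K^h}D_j.
\]
We claim that
\begin{equation}\label{eq:incl}
A_{i+1}\subset A_i^K\quad(i<h),\qquad A_h\subset A_h^KD.
\end{equation}
The first inclusion is clear. For the second, put $m=K^h$, so that $m\ge\dim W$. Then $\phi(v)$ is invertible on the image of $\phi(v)^m$. By the Cayley--Hamilton theorem there is a polynomial $P$ of degree at most $m$, without constant term, such that $\phi(v)^m=\phi(v)^{Km}P(\phi(v))$. Conjugating by $g$ gives the same identity for $\phi(gv)$, and the claim follows.

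We now use the theorem of Eakin and Sathaye \cite[Theorem 1]{ES}. Applied to the irrelevant ideal of $\bigoplus A^j$, it reads as follows. {\em Let $A$ be a finite dimensional subspace of a commutative algebra over an infinite field. If $\dim A^\ell<\binom{\ell+e}{e}$, then there are $x_1,\dots,x_e\in A$ with $A^\ell=\sum_\beta x_\beta A^{\ell-1}$.}

\begin{lem}\label{lem:circuit}
For $0\le i\le h$ and $1\le\alpha,\beta\le e$ there are functions
\[
x_{i\beta}\in A_i,\qquad z_{i\alpha\beta}\in A_i^{K-\ell}\quad(i<h),\qquad z_{h\alpha\beta}\in A_h^{K-\ell}D,
\]
such that
\begin{gather}
x_{i+1,\alpha}=\sum_\beta x_{i\beta}^{\,\ell}\,z_{i\alpha\beta}\qquad(i<h),\label{eq:node}\\
\det\Big(\mathrm{Id}-\big(x_{h\beta}^{\,\ell-1}z_{h\alpha\beta}\big)_{\alpha,\beta}\Big)=0.\label{eq:top}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:ell} and $\ell\ge e^2$,
\[
\dim A_i^\ell\le\ell^{e/2}\le(\ell/e)^e<\binom{\ell+e}{e}.
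\]
Choose $x_{i1},\dots,x_{ie}\in A_i$ by the theorem just quoted. Then $A_i^K$ is the product of $A_i^{\ell-1}$ with the span of the monomials of degree $e\ell+1$ in the $x_{i\beta}$. Each of these monomials is divisible by some $x_{i\beta}^\ell$. Hence
\[
A_i^K=\sum_\beta x_{i\beta}^{\,\ell}\,A_i^{K-\ell}.
\]
Together with \eqref{eq:incl}, this gives \eqref{eq:node}, and also relations $x_{h\alpha}=\sum_\beta x_{h\beta}^\ell z_{h\alpha\beta}$. The latter say that the matrix in \eqref{eq:top} annihilates the vector $(x_{h\beta})_\beta$. This vector is not zero, since $A_h^\ell\ne0$. As $k[G]$ is a domain, \eqref{eq:top} follows.
\end{proof}

\subsection{Frobenius roots}
Introduce symbols $\sx_{i\beta}$ and $\sz_{i\alpha\beta}$, which we call {\em letters}. A {\em word} is a commutative monomial in the letters, and its {\em length} $|w|$ is the number of its factors. We define the {\em degree} and the {\em order} of a word additively, by
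\begin{gather*}
\deg\sx_{i\beta}=K^i,\qquad \deg\sz_{i\alpha\beta}=(K-\ell)K^i\quad(i<h),\qquad \deg\sz_{h\alpha\beta}=K^{h+1},\\
\ord\sx_{i\beta}=\ell^i,\qquad \ord\sz_{i\alpha\beta}=0.
\end{gather*}
Call the letters $\sx_{0\beta}$ and $\sz_{i\alpha\beta}$ {\em free}. There are $e+(h+1)e^2\le2e\ell$ of them. Let $\cp$ be the polynomial ring over $k$ on the free letters. We regard the other letters, and hence all words, as elements of $\cp$ by the rule
\begin{equation}\label{eq:subst}
\sx_{i+1,\alpha}=\sum_\beta\sx_{i\beta}^{\,\ell}\,\sz_{i\alpha\beta}.
\end{equation}
This rule preserves both degree and order.

Let $\iota\colon\cp\to k[G]$ send each free letter to the function of the same name. By \eqref{eq:node}, it does the same to every letter. Each of these functions is a linear combination of products of at most $K$ entries of positive powers of $\phi$. Hence
\begin{equation}\label{eq:word}
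\iota(w)\in\cf(\deg w,\,|w|K\delta)\qquad\text{for every non-empty word }w.
\end{equation}
Put
\[
f=1-\det\Big(\mathrm{Id}-\big(\sx_{h\beta}^{\,\ell-1}\sz_{h\alpha\beta}\big)_{\alpha,\beta}\Big)\in\cp.
\]
By \eqref{eq:top} we have $\iota(f)=1$. Moreover $f$ is a linear combination of words $w$ with
\begin{equation}\label{eq:f}
|w|\le e\ell,\qquad \deg w\le2eK^{h+1},\qquad \ord w\ge\ell^{h+1}/2.
\end{equation}

Fix a power $Q$ of $p$ with $Q\ge\ell^{h+1}$. Let $\Xi$ be the set of monomials in the free letters in which all exponents are less than $Q$.

\begin{lem}\label{lem:rewrite}
Every word $w$ is equal in $\cp$ to a linear combination of terms $u^Q\eta$, where $\eta\in\Xi$ and $u$ is a word with $|u|\le|w|/Q+he\ell$. Each term has the same degree and order as $w$.
\end{lem}

\begin{proof}
Start with $u$ empty and perform the following step for $i=h,h-1,\dots,1$. In each term, move as many $Q$-th powers of the letters $\sx_{i\beta}$ as possible into $u^Q$. Fewer than $eQ$ such letters remain outside $u^Q$. Substitute \eqref{eq:subst} for those, and expand. One substitution adds $\ell$ letters, so the step increases the total length of a term by less than $e\ell Q$. At the end, move the $Q$-th powers of the free letters into $u^Q$.
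\end{proof}

The set $\Xi$ is a basis of $\cp$ over its subring of $Q$-th powers. For $P\in\cp$ define a matrix $\Phi(P)$ over $\cp$ by
\[
P\xi=\sum_{\eta\in\Xi}\big(\Phi(P)_{\eta\xi}\big)^Q\,\eta\qquad(\xi\in\Xi).
\]
Then $\Phi(PP')=\Phi(P)\Phi(P')$ and $\Phi(P^Q)=P\cdot\mathrm{Id}$. This is the standard way in which Frobenius produces matrix factorizations (see for instance \cite{AK}). What matters here is that, by Lemma \ref{lem:rewrite}, the entries of $\Phi(f^j)$ are combinations of short words.

\begin{prop}\label{prop:confined}
Let $j_0=\lceil2eQ/\ell^{h+1}\rceil$. Then $\Psi=\iota\,\Phi(f^{j_0})$ is $(\tau,R)$-confined, with
\[
\tau=6e^2(e+1)^{h+1},\qquad R=e^2\ell K\delta.
\]
These numbers satisfy \eqref{eq:param}.
\end{prop}

\begin{proof}
We check the three conditions of Definition \ref{def:confined}.

(1) We have $(\iota\Phi(f))^Q=\iota(f)\,\mathrm{Id}=\mathrm{Id}$. So $\Psi^Q=\mathrm{Id}$.

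(2) By (1), every power of $\Psi$ equals $\iota\Phi(f^j)$ for some $0\le j\le Q$. For such $j$ and for $\xi\in\Xi$, the element $f^j\xi$ is a combination of words of length at most $3e\ell Q$. By Lemma \ref{lem:rewrite}, and because $k$ is perfect, each entry of $\Phi(f^j)$ is a linear combination of words $u$ with
\[
|u|\le(h+3)e\ell\le e^2\ell.
\]
Its image lies in $\co_R$ by \eqref{eq:word}.

(3) We have $j_0\le3eQ/\ell^{h+1}\le Q$, so the description in (2) applies to $j=j_0$. Let $u$ be one of the words obtained there for the entry $(\eta,\xi)$. By \eqref{eq:f},
\[
Q\ord u+\ord\eta\ge j_0\,\ell^{h+1}/2\ge eQ.
\]
But $\ord\eta<eQ$, since the only free letters of positive order are the $e$ letters $\sx_{0\beta}$, and they have order one. So $u$ is not empty. Again by \eqref{eq:f},
\[
Q\deg u+\deg\eta\le2eK^{h+1}j_0+\deg\xi\le Q\tau+\deg\xi.
\]
Now \eqref{eq:word} gives (3), with $a_\xi=(\deg\xi)/Q$.

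Finally, $e\le Ch$ and $R\le\ell^4\delta$, which gives \eqref{eq:param}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{{\bf Optimality, and a general base}}

\subsection{The lower bound}\label{ss:lower}
We combine two known sources of large degrees. One is a torus whose weights have a single, very long, relation (see for instance \cite[\S3]{DM2}). The other is a fixed vector in a free module over a finite $p$-group (see \cite{EK1}). The two contributions multiply, because a tuple of weight vectors can be a limit of vectors fixed by $U(\mathbb F_q)$. In this subsection $G$ is any connected reductive group, with its split $\mathbb F_p$-structure.

\begin{thm}\label{thm:lower}
Let $q>1$ be a power of $p$, and let $m\ge q$ be an integer. There are a $G$-module $V$ with $\|V\|\le Cm$, and a semi-stable $v\in V$, such that $\epsilon(v)\ge q^Nm^r$. In particular, $\sigma_G(d)\ge c\,p^{-N}d^{\dim B}$ for all $d\ge Cp$.
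\end{thm}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_r$ be a basis of the character group of $T$, and put
\[
\chi_0=m\varepsilon_1,\qquad \chi_i=m\varepsilon_{i+1}-\varepsilon_i\quad(0<i<r),\qquad \chi_r=-\varepsilon_r.
\]
Then $\sum b_i\chi_i=0$ if and only if $b_i=m^ib_0$ for all $i$. Let $a$ be the least positive integer such that, with $\lambda=2a\rho$, all the weights $\lambda_i=\chi_i+(q-1)\lambda$ are dominant. We have $qa\le Cm$.

Let $H=U(\mathbb F_q)$, a group of order $q^N$. The Steinberg module $St_q$ of a central cover of $G$ is a free $kH$-module, and $\End(St_q)$ is a module for $G$ itself. So the $G$-modules
\[
V_i=L(\lambda)\otimes\big(L(\lambda)^{(q)}\big)^*\otimes L(\lambda_i)\otimes\End(St_q)\qquad(0\le i\le r)
\]
are free over $kH$. Put $V=\bigoplus V_i$. Then $\|V\|\le Cm$.

The identity map of $L(\lambda)$ is an element $\omega$ of $L(\lambda)\otimes(L(\lambda)^{(q)})^*$ which is fixed by $G(\mathbb F_q)$. Its components have weights $(1-q)\mu$, where $\mu$ runs through the weights of $L(\lambda)$. Let $y_i\in L(\lambda_i)$ be a highest weight vector. Then $w_i=\omega\otimes y_i\otimes\mathrm{id}\in V_i$ is fixed by $H$. It has a non-zero component $v_i$ of weight $\chi_i$, and all its other components have higher weight. Put $v=(v_i)$ and $w=(w_i)$.

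{\em The vector $v$ is semi-stable.} The tensor $x=\bigotimes_iv_i^{\otimes m^i}$ is non-zero and has weight zero. Every element of $Bx$ has $x$ as its component of weight zero, so $0\notin\overline{Bx}$. Since $G/B$ is complete, $G\cdot\overline{Bx}$ is closed. Hence $x$ is semi-stable. So is $v$, because $x$ is the value at $v$ of a covariant which vanishes at $0$.

{\em We have $\epsilon(v)\ge q^Nm^r$.} Let $f$ be an invariant of multidegree $(b_i)\ne0$ with $f(v)\ne0$. Invariance under $T$ gives $\sum b_i\chi_i=0$, so $b_i=m^ib_0$. For a regular dominant cocharacter $\gamma$ we therefore have
\[
f(w)=f\big((t^{-\langle\chi_i,\gamma\rangle}\gamma(t)w_i)_i\big)\qquad(t\in k^*).
\]
Letting $t\to0$ gives $f(w)=f(v)\ne0$.

Choose coordinates on each $V_i$ which $H$ permutes freely. Then $f$ is a linear combination of sums over $H$-orbits of monomials. As $w$ is fixed by the $p$-group $H$, the sum over an orbit with more than one element vanishes at $w$. So some monomial of $f$ is fixed by $H$, and hence $q^N$ divides $b_0$. Thus $\deg f\ge b_r\ge q^Nm^r$.

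For the last assertion, take $m=\lfloor d/C\rfloor$, and let $q$ be the largest power of $p$ with $q\le m$.
\end{proof}

\subsection{Arbitrary base rings}
Invariants over a residue field do not in general lift to the base. Those constructed above do.

\begin{thm}\label{thm:base}
Let $\mathbf G$ be a split reductive group over a commutative ring $\Lambda$. Let $\mathbf V$ be a $\mathbf G$-module, free of finite rank over $\Lambda$, whose weights have length at most $d$, where $d\ge3$. Let $\Lambda\to k$ be a homomorphism, and let $v\in\mathbf V\otimes_\Lambda k$ be semi-stable. Then there is a homogeneous $f\in\Lambda[\mathbf V]^{\mathbf G}$ which satisfies \eqref{eq:main} and does not vanish at $v$.
\end{thm}

\begin{proof}
We may assume that $\Lambda$ is finitely generated. Invariants commute with flat base change. So by \cite[$0_{\rm III}$, 10.3.1]{EGA} we may further assume that $\Lambda$ is a complete noetherian local ring with residue field $k$. Let $\mathbf E$ be a $\mathbf G$-module which is free of finite rank over $\Lambda$. If $H^1(G,\mathbf E\otimes k)=0$, then every invariant of $\mathbf E\otimes k$ lifts to $\mathbf E^{\mathbf G}$, as one sees by lifting modulo successive powers of the maximal ideal.

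The modules $Y$ and $Y_0$ are defined over $\mathbb Z$. So is $\co_R$: the integral functions on the Chevalley group which have radius at most $R$ over $\mathbb Q$ reduce into $\co_R$, and they span it since the dimensions agree. Hence $W$ is defined over $\mathbb Z$ too.

The covariants $F_i$ in the proof of Proposition \ref{prop:kac} were made from the polynomials $P_{\eta\xi}$ and from the following $G$-linear maps: the retraction $\Pi$, and the inclusions and projections between $Y$ and $\co_{2R}\otimes Y$ which define $\pi$ and the blocks. By Section \ref{s:confined}, each $P_{\eta\xi}$ can be taken to be a linear combination of products of at most $R/\delta$ entries of powers of $\phi$.

All these $G$-linear maps, and also $\phi$, lift to $\Lambda$, because the relevant groups $H^1$ vanish by Corollary \ref{cor:split}. Lift the $P_{\eta\xi}$ by lifting the coefficients of the linear combinations. The functions $g\mapsto P_{\eta\xi}(gu)$ still lie in the $\Lambda$-form of $\co_R$, being combinations of products of at most $R/\delta$ matrix coefficients of $\End(W)$. The same formulas therefore define homogeneous covariants over $\Lambda$ which lift the $F_i$.

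The invariant found in Proposition \ref{prop:mean} is a coefficient of the characteristic polynomial of a word in the $F_i$. So it lifts, with the same degree.
\end{proof}

\end{document}
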